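# The algebraic transformations of the generalized hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebraic transformations between irreducible, non-elementary hypergeometric equations ${}_nF_{n-1}$, for all $n$ and all complex parameters. Both arguments may be arbitrary algebraic functions, and derivatives may occur in the transformation. For $n\ge6$ the only changes of variable are $x\mapsto x^{\pm1}$. For each of $n=4,5$ there is exactly one further family, a quartic transformation with octahedral symmetry. For $n=3$, apart from symmetric squares, everything is generated by one quadratic, one cubic and one quartic transformation. For $n=2$, everything comes from the Goursat–Vidūnas coverings and modular correspondences. We deduce that the exceptional isomorphisms of Lie algebras give no higher analogue of Clausen's formula, and we obtain an algebraic independence theorem for hypergeometric functions with algebraic arguments.

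## 1. Introduction

### 1.1. Previous work

Which identities $F(\varphi(t))=\rho(t)\tilde F(\psi(t))$ hold between hypergeometric functions, with $\varphi,\psi$ algebraic and $\rho$ elementary? The best previous results are as follows.

* **Order 2.** Goursat [Go] and Vidūnas [V1, V2] classified the pull-backs of one Gauss equation to another by a *rational* map. Shemyakov [Sh] recently determined the algebraic relations among Gauss functions with rational parameters and a common argument. He leaves open which algebraic changes of variable give isomorphic differential modules.
* **Order 3.** Whipple's quadratic and Bailey's cubic transformations are classical [AAR, Ch. 3]. Kato [Ko] classified the rational pull-backs with a scalar prefactor, for irreducible equations without logarithmic solutions.
* **Higher order.** Miller and Paris [MP] and Maier [Ma] found transformations of series of arbitrarily high order. They attach pairs of parameters with integral differences to a ${}_2F_1$ or ${}_3F_2$, so their equations are reducible.

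To my knowledge, no classification was known for any $n\ge4$, and none with two algebraic arguments and arbitrary parameters for any $n\ge2$. This paper gives one for every $n$.

### 1.2. Definitions

Put $\mathbf e(z)=e^{2\pi iz}$ and $\theta=x\,d/dx$. For $\alpha,\beta\in\mathbb C^n$, let $H(\alpha;\beta)$ be the local system of solutions of
$$\prod_{j=1}^n(\theta+\beta_j-1)\,y=x\prod_{j=1}^n(\theta+\alpha_j)\,y \tag{1}$$
on $\mathbb P^1\setminus\{0,1,\infty\}$. For $\beta_n=1$ this is the equation of ${}_nF_{n-1}$. It is irreducible exactly when no $\alpha_i-\beta_j$ is an integer. We then call it a *system* of order $n$; it depends only on the parameters modulo $\mathbb Z$. A *twist* adds one constant to all the parameters, which multiplies the solutions by a power of $x$.

Let $\mathfrak g\subset\mathfrak{gl}_n$ be the derived Lie algebra of the Zariski closure of the monodromy group. By §2, a system is of one of three kinds:

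* *elementary*: $\mathfrak g=0$, so there is a basis of solutions with algebraic logarithmic derivatives;
* *primitive*: $\mathfrak g$ is $\mathfrak{sl}_n$ ($n\ge2$), $\mathfrak{so}_n$ ($n\ge3$) or $\mathfrak{sp}_n$ ($n\ge4$);
* *induced*: the direct image of a primitive system under $x\mapsto x^d$, with $d\ge2$.

Elementary systems are excluded throughout, since their basic solutions are themselves admissible prefactors.

Let $\varphi_1,\varphi_2$ be nonconstant algebraic functions of $t$. A **transformation**, written
$$(H_1,\varphi_1)\sim(H_2,\varphi_2),$$
is an isomorphism $\varphi_1^*H_1\cong\chi\otimes\varphi_2^*H_2$, with $\chi$ of rank one, on some punctured algebraic curve on which both $\varphi_i$ are defined. Equivalently, suitable fundamental matrices satisfy $Y_1(\varphi_1)=\rho\,M\,Y_2(\varphi_2)$, where $M$ is a matrix of algebraic functions and $\rho'/\rho$ is algebraic. Thus contiguous and "companion" identities are included. The two systems necessarily have the same $n$ and the same $\mathfrak g$.

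### 1.3. Results

Define two well-poised families:
$$\mathrm{Oct}_4(\kappa)=H\big(\tfrac{6\kappa-1}4,\tfrac{6\kappa-2}4,\tfrac{6\kappa-3}4,\tfrac\kappa2;\ 1,\tfrac34,\tfrac12,\kappa+\tfrac14\big),$$
$$\mathrm{Oct}_5(\kappa)=H\big(\tfrac{6\kappa-1}4,\tfrac{6\kappa-2}4,\tfrac{6\kappa-3}4,\tfrac{6\kappa-4}4,\tfrac\kappa4;\ 1,\tfrac34,\tfrac12,\tfrac14,\tfrac{5\kappa}4\big).$$

**Theorem A (order at least 4).** *Let $(H_1,\varphi_1)\sim(H_2,\varphi_2)$, with $H_1,H_2$ non-elementary of order $n\ge4$. Then one of the following holds.*

1. *$\varphi_2=\varphi_1^{\pm1}$.*
2. *$n\in\{4,5\}$, both systems are twists of one $\mathrm{Oct}_n(\kappa)$, and for some algebraic function $s$,*
$$\varphi_1=s^4,\qquad \varphi_2=\Big(\frac{1-s}{1+s}\Big)^4 .$$

*Conversely, let $n\in\{4,5\}$ and $\kappa\in\mathbb C$. If $y$ solves $\mathrm{Oct}_n(\kappa)$, then $(1+s)^{n-1-6\kappa}\,y\big((\tfrac{1-s}{1+s})^4\big)$ solves the same equation in the variable $x=s^4$. For $\kappa\notin\mathbb Q$ this equation is irreducible and primitive.*

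For order 3, put
$$W=\frac{-4x}{(1-x)^2},\qquad B=\frac{-27x}{(1-4x)^3},\qquad Q=\frac{64x(1-x)^3}{(1+8x)^3}.$$

**Theorem B (order 3).** *Let $(H_1,\varphi_1)\sim(H_2,\varphi_2)$ with $\mathfrak g=\mathfrak{sl}_3$. There are a system $H_*$ and rational functions $\pi_1,\pi_2$ such that*
$$\pi_1(\varphi_1)=\pi_2(\varphi_2),\qquad (H_i,x)\sim(H_*,\pi_i(x))\quad(i=1,2). \tag{2}$$
*Up to $x\mapsto1/x$ in source and target, each $\pi_i$ is one of $x,\ W,\ B,\ Q,\ W\circ W,\ B\circ W$. Every transformation is a composite of inversions, pull-backs by $W,B,Q$, and their inverses.*

The maps $W$ and $B$ are those of Whipple and Bailey. The individual rational pull-backs fall, in the non-logarithmic case, under Kato's classification. What is new in Theorem B is that they generate everything.

**Theorem C (order 2).** *Let $(H_1,\varphi_1)\sim(H_2,\varphi_2)$, with $H_1,H_2$ non-elementary of order $2$. There are rational functions $\pi_1,\pi_2$, each a Möbius map or a covering from the table in §4 (so of degree at most $24$), for which one of the following holds.*

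1. *Relation (2) holds for some Gauss system $H_*$.*
2. *After one field automorphism of $\mathbb C$ is applied to the monodromy of both systems, $H_i$ is projectively the pull-back by $\pi_i$ of the uniformizing equation of an arithmetic triangle group $\Gamma_i$. If $J_i$ is its Hauptmodul, then $\pi_1(\varphi_1)=J_1(\tau)$ and $\pi_2(\varphi_2)=J_2(g\tau)$, where $g\in\mathrm{PSL}_2(\mathbb R)$ and $g\Gamma_1g^{-1}$ is commensurable with $\Gamma_2$.*

There are 85 arithmetic triangle groups [Ta]. A system with $\mathfrak g=\mathfrak{so}_3$ is projectively the symmetric square of a Gauss system, so Theorem C covers that case too.

The next result concerns series with arbitrary parameters. The *reduced system* of a series ${}_{p+1}F_p$ is obtained from (1) by cancelling pairs $\alpha_i\equiv\beta_j \pmod{\mathbb Z}$ until none remain.

**Theorem D (series).** *Let $F={}_{p+1}F_p$ be non-terminating, with non-elementary reduced system $H$ of order $n$. Let $\tilde F={}_{q+1}F_q$ have reduced system $\tilde H$. Suppose that*
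$$F(\varphi(t))=\rho(t)\,\tilde F(\psi(t)),$$
*where $\varphi,\psi$ are nonconstant algebraic germs vanishing at $t=0$ and $\rho'/\rho$ is algebraic. Then $(H,\varphi)\sim(\tilde H,\psi)$. If $n\ge4$, then $\varphi=\psi$.*

So, outside the elementary case, a two-term identity that changes the variable always concerns a ${}_2F_1$ or ${}_3F_2$ with added pairs of integrally separated parameters, as in [MP, Ma].

Finally, call a primitive system *simple* if $\mathfrak g\subset\mathfrak{gl}_n$ is not $\mathfrak{so}_3$ or $\mathfrak{so}_4$. Those two cases are the products of Gauss functions of Clausen and Orr type.

**Theorem E (nonlinear relations).**

1. *Let $H_1,\dots,H_k$ be simple. Suppose that for $i\ne j$ there is no transformation from $(H_i,\varphi_i)$ to $(H_j,\varphi_j)$ or to the dual $(H_j^\vee,\varphi_j)$. Then the differential Galois group of $\bigoplus\varphi_i^*H_i$ has derived Lie algebra $\bigoplus\mathfrak g_i$, and any nonzero solutions $y_i(\varphi_i(t))$ are algebraically independent over $\mathbb C(t)$. The hypothesis holds whenever all orders are at least $4$ and the $\varphi_i$ are distinct germs vanishing at $0$.*
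2. *Let $H$ be simple of order $n\ge3$. No nonzero solution of $H$ is algebraic over the field generated by $\mathbb C(x)$ and all functions $y^{(j)}(\psi(x))$, where $\psi$ is algebraic and $y$ solves any equation (1) of order less than $n$.*

### 1.4. Method

The main step, in §3, shows that a transformation factors through a common quotient of the two projective lines unless $\mathfrak g\cong\mathfrak{sl}_2$. Dichotomies of this kind are known for étale correspondences [Mo, Kr] and for integral variations of Hodge structure [BKU]. Our correspondences may ramify and our parameters are arbitrary, so we use Harder–Narasimhan filtrations instead. In §4, a Riemann–Hurwitz count modelled on [V1] and the local monodromy determine the possible quotients.

## 2. Preliminaries

A matrix $h$ is a *pseudo-reflection* if $h-1$ has rank one. It is *cyclic* if all its eigenspaces are lines. For cyclic $h$ and a nonzero polynomial $P$, one has $\dim\ker P(h)\le\deg P$.

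Let $h_0,h_1,h_\infty$ be the local monodromies of a system. We use the following results from [BH, §§2–6] and [Kz, §3.5].

* **(H1)** The matrix $h_1$ is a pseudo-reflection. In a suitable basis, $h_\infty$ and $h_0^{-1}$ are the companion matrices with eigenvalues $\mathbf e(\alpha_j)$ and $\mathbf e(\beta_j)$, so they are cyclic. Conversely, every irreducible local system on $\mathbb P^1\setminus\{0,1,\infty\}$ with a pseudo-reflection at $1$ is a system (Levelt). In particular $H(\alpha;\beta)^\vee=H(-\alpha;-\beta)$. For a reducible equation (1), $h_1-1$ has rank at most one.
* **(H2)** For real parameters there is an invariant nondegenerate Hermitian form. It is definite exactly when the $\mathbf e(\alpha_j)$ and $\mathbf e(\beta_j)$ interlace on the circle. For rational parameters, the monodromy is finite exactly when all Galois conjugates interlace.
* **(H3)** A system is a direct image under $x\mapsto x^d$ exactly when $\alpha$ and $\beta$, modulo $\mathbb Z$, are invariant under translation by $1/d$. A system of order $n\ge2$ which is not such an image for any $d\ge2$ is either primitive, or elementary with $h_1$ of finite order.

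For $\mathfrak g=\mathfrak{so}_n$ or $\mathfrak{sp}_n$, the similitude $h_1$ fixes a hyperplane that is not totally isotropic, so it is an isometry. It is therefore an orthogonal reflection of order 2, or a symplectic transvection, respectively.

Let $H$ be induced from a primitive $H_0$. Its pull-back under $x=u^d$ is $\bigoplus_{\zeta^d=1}H_0(\zeta u)$. The conjugates of the loop around $u=1$ generate a group acting trivially on the summands with $\zeta\ne1$. On the remaining summand this group contains the commutator subgroup of the monodromy of $H_0$. Hence the fibre $V$ of $H$ and the algebra $\mathfrak g$ decompose as
$$V=V^{(1)}\oplus\dots\oplus V^{(d)},\qquad \mathfrak g=\mathfrak g^{(1)}\oplus\dots\oplus\mathfrak g^{(d)},\qquad \mathfrak g^{(j)}\subset\mathfrak{gl}(V^{(j)}).$$
The *blocks* $V^{(j)}$ are pairwise non-isomorphic irreducible $\mathfrak g$-modules of dimension at least 2. Both $h_0$ and $h_\infty$ permute them cyclically. For primitive $H$ we put $d=1$. In all cases the monodromy permutes the simple ideals of $\mathfrak g$ transitively; for $\mathfrak{so}_4$, the two factors are exchanged by $h_1$.

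A *Lie system* is a local system of nonzero semisimple Lie algebras on a punctured curve, such that the Zariski closure of its monodromy contains all inner automorphisms. A non-elementary $H$ gives a Lie system $\operatorname{ad}H$ with fibre $\mathfrak g$. A transformation induces an isomorphism $\varphi_1^*\operatorname{ad}H_1\cong\varphi_2^*\operatorname{ad}H_2$. We need two observations.

* **(L1)** An automorphism commuting with all inner automorphisms is trivial. So an isomorphism between Lie systems is unique if it exists. By descent, if it exists on a finite cover then it exists on the original curve.
* **(L2)** Let $H_1,H_2$ be primitive. Suppose an isomorphism $\varphi_1^*\operatorname{ad}H_1\cong\varphi_2^*\operatorname{ad}H_2$ makes their fibres $V_1,V_2$ isomorphic $\mathfrak g$-modules. Then it comes from a transformation, with $\chi=\operatorname{Hom}_{\mathfrak g}(V_2,V_1)$. If moreover $\varphi_1=\varphi_2=x$ and $n\ge3$, then $H_2$ is a twist of $H_1$. Indeed $\chi$ is trivial at $1$, because two distinct pseudo-reflections are not proportional when $n\ge3$.

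In particular, for primitive systems, case 1 of Theorem A consists only of twists and the inversion $x\mapsto1/x$.

For $\sigma\in\operatorname{Aut}(\mathbb C)$, the *conjugate* $H^\sigma$ is obtained by applying $\sigma$ to the monodromy matrices. It is again a system. Conjugation commutes with pull-back and preserves isomorphisms.

## 3. Transformations factor through a common quotient

Fix an algebraic closure $\Omega$ of $\mathbb C(t)$. A Lie system $\mathfrak a$ on a punctured $\mathbb P^1$ has *finite type* if only finitely many $\psi\in\Omega$ satisfy $\psi^*\mathfrak a\cong t^*\mathfrak a$.

### 3.1. A canonical subbundle

A *weight* is a $\mathbb Q$-linear map $\ell:\mathbb C\to\mathbb Q$ with $\ell(1)=1$. Call a local system on a punctured curve *adapted* if all eigenvalues of its local monodromies lie in $\mathbf e(\ker\ell)$. Every local system becomes adapted on a suitable finite Galois cover.

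Since $\ker\ell$ injects into $\mathbb C/\mathbb Z$, an adapted local system has a unique logarithmic extension to the compact curve whose residues have eigenvalues in $\ker\ell$ [De, II.5]. Since $\ker\ell$ is a group, this extension commutes with pull-backs, duals and tensor products. Its degree is minus the sum of the traces of the residues, so it lies in $\mathbb Z\cap\ker\ell=0$.

Call a local system *$\ell$-unstable* if this vector bundle, formed on an adapted cover, is not semistable. Harder–Narasimhan filtrations commute with finite pull-back in characteristic zero [HL, §3.2]. So the notion does not depend on the cover, and the maximal destabilizing subbundle descends to an algebraic subbundle $\mathcal F_\ell$ over a Zariski open subset of the original curve. It has two properties.

* It is preserved by every isomorphism between pull-backs.
* It is not flat, because the extension of a sub-local system has degree $0$.

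The local exponents of (1) are the $1-\beta_j$ at $0$, the $\alpha_j$ at $\infty$, and $0,\dots,n-2,\gamma$ at $1$, where $\gamma=\sum\beta_j-\sum\alpha_j-1$. Let $\nu_p$ be the least value of $\ell$ on the exponents at $p$.

**Lemma 3.1.** *Let $H$ be primitive. Suppose that the points $\mathbf e(\ell(\alpha_j))$ are disjoint from the points $\mathbf e(\ell(\beta_j))$ and do not interlace with them. After replacing $H$ by its dual if necessary, we can shift the parameters by integers so that*
$$\nu_0+\nu_1+\nu_\infty>0. \tag{3}$$
*Whenever (3) holds, $\operatorname{ad}H$ is $\ell$-unstable.*

*Proof.* For irrational $c\in\mathbb R$, shift the parameters so that all their $\ell$-values lie in $(c,c+1)$. Put $S(c)=\ell(\sum\beta_j-\sum\alpha_j)$. As $c$ increases, $S$ rises by 1 at each $\beta$ and falls by 1 at each $\alpha$. Two of the $\beta$'s are consecutive on the circle, or equal. So $S$ takes two values differing by at least 2, and $|S(c)|\ge1$ for some $c$.

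Negating all parameters if necessary, we may assume $S\ge1$. Then $\ell(\gamma)\ge0$, so $\nu_1=0$. Also $\nu_0+\nu_\infty=1-\max\ell(\beta_j)+\min\ell(\alpha_j)>0$. This proves (3).

Now assume (3). Let $\varphi:C\to\mathbb P^1$ be an adapted cover and $\mathcal V$ the extension of $\varphi^*H$. Evaluation of solutions, $y\otimes f\mapsto f\cdot y(\varphi)$, is a nonzero meromorphic section $\mathrm{ev}$ of $\mathcal V^\vee$.

Consider a point with local parameter $z$ and ramification index $\epsilon$ over $p\in\{0,1,\infty\}$. There $\mathcal V$ is generated by the sections $z^{-L}y$, where $\mathbf e(L)$ is the local monodromy and the eigenvalues of $L$ lie in $\ker\ell$. Every exponent of $z$ in $\mathrm{ev}(z^{-L}y)$ is an integer of the form $\epsilon\lambda-r+k$, with $\lambda$ a local exponent, $r\in\ker\ell$ and $k\in\mathbb Z_{\ge0}$. Applying $\ell$ shows that this integer is at least $\epsilon\nu_p$. Hence $\mathrm{ev}$ spans a line subbundle $\mathcal L\subset\mathcal V^\vee$ with
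$$\deg\mathcal L\ge(\nu_0+\nu_1+\nu_\infty)\deg\varphi>0 .$$

Up to a line bundle of degree 0, the extension of $\varphi^*\operatorname{ad}H$ is $\operatorname{End}^0\mathcal V^\vee$, $\operatorname{Sym}^2\mathcal V^\vee$ or $\Lambda^2\mathcal V^\vee$, the last only for $n\ge3$. These contain $\operatorname{Hom}(\mathcal V^\vee/\mathcal L,\mathcal L)$, $\mathcal L^2$ and $\mathcal L\otimes(\mathcal V^\vee/\mathcal L)$ respectively. The degrees of these subbundles are $n$, $2$ and $n-2$ times $\deg\mathcal L$, hence positive. ∎

**Lemma 3.2.** *If $H$ is non-elementary, then $\operatorname{ad}H^\sigma$ is $\ell$-unstable for some $\sigma$ and some weight $\ell$.*

*Proof.* If $H$ is induced from $H_0$, then $\operatorname{ad}H_0$ is a summand of a pull-back of $\operatorname{ad}H$. So we may assume that $H$ is primitive.

Let $M\subset\mathbb C^*$ be the group generated by the $a_j=\mathbf e(\alpha_j)$ and $b_j=\mathbf e(\beta_j)$. The homomorphisms $\eta:M\to\mathbb C^*$ that are the identity on the torsion of $M$ form a variety $T\cong(\mathbb C^*)^r$, which contains the inclusion. Those with finite image and with all $\eta(a_i)\ne\eta(b_j)$ form a Zariski dense subset $T'$. Each $\eta\in T'$ defines a system $H_\eta$ with eigenvalues $\eta(a_j),\eta(b_j)$.

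Suppose that every $H_\eta$ has finite monodromy. By Jordan's theorem there is $J=J(n)\ge1$ such that $g^J$ and $h^J$ commute, for all words $g,h$ in the two companion matrices. These are polynomial conditions on $\eta$, so they hold on all of $T$, and hence for $H$. Then the identity component of the Zariski closure of the monodromy of $H$ is abelian, a contradiction.

By (H2), there are therefore $\eta\in T'$ and $\sigma$ such that the $\sigma\eta(a_j)$ and $\sigma\eta(b_j)$ do not interlace. The homomorphism $\eta'=\sigma\eta\sigma^{-1}$ on $\sigma M$ has finite image and is the identity on torsion. The free abelian group $\mathbf e^{-1}(\sigma M)$ has a basis $1/N,p_1,\dots,p_r$, where $N$ is the order of the torsion. Choose a weight with $\mathbf e(\ell(p_i))=\eta'(\mathbf e(p_i))$ for all $i$. Lemma 3.1 now applies to $H^\sigma$. ∎

### 3.2. Finiteness

Let $\mathfrak a$ be a Lie system with fibre $\mathfrak g$ on a Zariski open set $U\subset\mathbb P^1$. Give $\mathcal E=\mathfrak a\otimes\mathcal O$ its regular singular algebraic structure. Algebraic subbundles $\mathcal F_1,\dots,\mathcal F_k$ define, by parallel transport, a monodromy-equivariant *period map* $f$. It goes from the universal cover $\tilde U$ to a product $\mathrm{Gr}$ of Grassmannians of $\mathfrak g$. Elements of $\mathfrak g$ give vector fields on $\mathrm{Gr}$.

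**Proposition 3.3.** *Suppose that $f$ is nonconstant, and that for infinitely many $\psi\in\Omega$ there is an isomorphism $\psi^*\mathfrak a\cong t^*\mathfrak a$ preserving each $\mathcal F_j$. Then $\mathfrak g$ has a monodromy-invariant ideal isomorphic to $\mathfrak{sl}_2$ whose vector fields are tangent to the curve $f$ and do not all vanish on it.*

*Proof.* The differential of $f$ is given by the second fundamental forms of the $\mathcal F_j$, which are algebraic. After shrinking $U$ we may therefore assume that $f$ is an immersion. For $x\in U$, parallel transport gives a germ of a smooth curve $\mathcal C_x\subset\mathrm{Gr}(\mathcal E_x)$. Its $r$-jet depends algebraically on $x$, since it is computed from finitely many derivatives of the connection and of the subbundles.

Let $I$ be the variety of triples $(x,y,\iota)$, where $x,y\in U$ and $\iota:\mathcal E_x\to\mathcal E_y$ is a Lie algebra isomorphism. The condition that $\iota\mathcal C_x$ and $\mathcal C_y$ have the same base point and contact of order at least $r$ is Zariski closed. Intersecting over $r$, the set
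$$R=\{(x,y,\iota)\in I:\ \iota\mathcal C_x=\mathcal C_y\}$$
is Zariski closed.

Each $\psi$ in the hypothesis places all but finitely many points of the irreducible curve $(t,\psi(t))$ in the image of $R$ in $U\times U$. Each such curve accounts for only finitely many $\psi$. So the image of $R$ is dense, and being constructible it contains a dense open set. Thus there are a point $x$, a disc $\Delta\subset U$ and a holomorphic family $(x,y,\iota_y)\in R$ for $y\in\Delta$.

Trivialize $\mathfrak a$ on $\Delta$, fix $y_0\in\Delta$, and put $g(y)=\iota_y\iota_{y_0}^{-1}\in\operatorname{Aut}\mathfrak g$. Then $g(y_0)=1$, and $g(y)$ carries the germ of $f(\Delta)$ at $f(y_0)$ to its germ at $f(y)$. By the identity theorem, $g(y)f(\Delta')\subset f(\Delta)$ for a fixed smaller disc $\Delta'\ni y_0$ and all $y$ near $y_0$. Hence $g'(y_0)\in\operatorname{Der}\mathfrak g=\mathfrak g$ is tangent to $f$ along $\Delta'$, and so along all of $\tilde U$. Its value at $f(y_0)$ is $f'(y_0)\ne0$.

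The elements of $\mathfrak g$ tangent to $f$ form a monodromy-invariant subspace, hence an ideal. So do the elements vanishing along $f$. The complement of the second ideal in the first is a nonzero invariant semisimple ideal. It embeds in the Lie algebra of holomorphic vector fields on $\tilde U$. Commuting vector fields on a connected Riemann surface are linearly dependent over $\mathbb C$. So this ideal has rank one and is $\mathfrak{sl}_2$. ∎

**Corollary 3.4.** *If $H$ is non-elementary and $\mathfrak g\not\cong\mathfrak{sl}_2$, then $\operatorname{ad}H$ has finite type.*

*Proof.* Finite type is unchanged by conjugation, so by Lemma 3.2 we may assume that $\operatorname{ad}H$ is $\ell$-unstable. If it were not of finite type, Proposition 3.3 would apply to $\mathcal F_\ell$. But the only nonzero invariant ideal is $\mathfrak g$ itself. ∎

### 3.3. The common quotient

For a non-elementary system with fibre $V$, let $\mathcal N$ be the normalizer of $\mathfrak g$ in $\mathrm{GL}(V)$. Let $\mathcal Z$ be its centralizer, the group of block scalars. Put
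$$\mathcal A(V)=\mathcal N/\mathcal Z\subset\operatorname{Aut}\mathfrak g .$$
This is the group of automorphisms preserving the isomorphism class of the $\mathfrak g$-module $V$.

**Proposition 3.5.** *Suppose that $\varphi_1^*\operatorname{ad}H_1\cong\varphi_2^*\operatorname{ad}H_2$ and that $\operatorname{ad}H_1$ has finite type. Then there are rational functions $\pi_1,\pi_2$ and a Lie system $\mathfrak l$ on a punctured $\mathbb P^1$ with*
$$\pi_1(\varphi_1)=\pi_2(\varphi_2),\qquad \operatorname{ad}H_i\cong\pi_i^*\mathfrak l .$$
*If the isomorphism comes from a transformation, then $\mathfrak l$ has monodromy in $\mathcal A(V)$.*

*Proof.* The elements $g\in\operatorname{Aut}(\Omega/\mathbb C)$ with $(g\varphi_1)^*\operatorname{ad}H_1\cong\varphi_1^*\operatorname{ad}H_1$ form a group. It contains $\operatorname{Gal}(\Omega/\mathbb C(\varphi_i))$ for $i=1,2$, and hence the group $\mathcal G$ they generate. So the orbit $\mathcal G\varphi_1$ is finite. Thus $\varphi_1$ is algebraic over
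$$K=\Omega^{\mathcal G}=\mathbb C(\varphi_1)\cap\mathbb C(\varphi_2).$$
By Lüroth's theorem $K=\mathbb C(u)$, with $u=\pi_1(\varphi_1)=\pi_2(\varphi_2)$.

Take a finite Galois extension $K'/K$ containing both $\varphi_i$. The group $\mathcal G$ maps onto $\operatorname{Gal}(K'/K)$. So, on the curve of $K'$, the Lie system $\varphi_1^*\operatorname{ad}H_1$ is isomorphic to all its Galois translates. By (L1) these isomorphisms satisfy the cocycle condition. The Lie system therefore descends to some $\mathfrak l$ on a punctured $u$-line, and (L1) gives $\pi_i^*\mathfrak l\cong\operatorname{ad}H_i$.

If we started from a transformation, all the descent isomorphisms come from composites of transformations. They then preserve the class of $V$. ∎

## 4. The possible quotients

Suppose that $\pi^*\mathfrak l\cong\operatorname{ad}H$, where $\pi$ is rational of degree $D\ge2$.

**Lemma 4.1.** *The Lie system $\mathfrak l$ has exactly three singular points, and $\pi$ is branched only over them. Label them suitably and let $a,b,c$ be the local monodromies. Then one row of the following table applies. In each case $\pi$ is unique up to Möbius maps.*

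| Orders of $a,b,c$ | $D$ | Local monodromies of $\operatorname{ad}H$, in some order |
|---|---|---|
| $2,*,*$ | 2 | $(b,b,c^2)$ |
| $2,3,*$ | 3 | $(a,c,c^2)$ |
| $3,3,*$ | 3 | $(c,c,c)$ |
| $2,3,*$ | 4 | $(b,c,c^3)$ |
| $2,4,*$ | 4 | $(c,c,c^2)$ |
| $2,3,*$ | 6 | $(c,c,c^4)$ or $(c^2,c^2,c^2)$ |
| $2,3,7$ | 8; 9; 10; 18; 24 | $(b,b,c)$; $(a,c,c)$; $(b,c,c^2)$; $(c,c,c^2)$; $(c,c,c)$ |
| $2,3,8$ | 10; 12 | $(b,c,c)$; $(c,c,c^2)$ |
| $2,3,9$ | 12 | $(c,c,c)$ |
| $2,4,5$ | 6 | $(b,b,c)$ |

Here $*$ denotes an order greater than $D$, possibly infinite. The exponents in the last column are the ramification indices of $\pi$ at the singular points of $H$.

*Proof.* The monodromy of a Lie system is not virtually solvable. So on $\mathbb P^1$ it has $r\ge3$ singular points, and if $r=3$ the orders $m_i$ of its local monodromies satisfy $\sum1/m_i<1$. In particular $0,1,\infty$ are all singular for $\operatorname{ad}H$, and they lie over the singular points $P_1,\dots,P_r$ of $\mathfrak l$.

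Let $k_i$ be the number of other points over $P_i$. Each has ramification index divisible by $m_i\ge2$, so $2\sum k_i\le rD-3$. Riemann–Hurwitz gives $\sum k_i\ge(r-2)D-1$. Together these force $r=3$, and then
$$D-1\le\sum k_i\le\sum\lfloor D/m_i\rfloor<D.$$
Thus $\pi$ is unramified elsewhere, $\sum\lfloor D/m_i\rfloor=D-1$, and over $P_i$ there are exactly $\lfloor D/m_i\rfloor$ nonsingular points, each of index $m_i$.

These are exactly the branching conditions solved in [V1, §2, Tables 1 and 2]. An infinite order behaves there like any order greater than $D$. Our table lists the coverings that exist. ∎

Put $\mathcal A=\mathcal A(V)$. Call an element of $\mathcal A$ a *reflection* if it lifts to a pseudo-reflection in $\mathcal N$. Call it *regular* if it lifts to a cyclic matrix that permutes the blocks transitively. The local monodromy of $\operatorname{ad}H$ is a reflection at $1$ and is regular at $0$ and $\infty$. A nontrivial power of a reflection is a reflection.

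**Lemma 4.2.**

1. *A regular element has order at least $n$.*
2. *If $c$ is regular and $c^k$ is a reflection, with $k\ge1$, then $d=1$ and $n\le k+1$.*
3. *Consider a Lie system on $\mathbb P^1$ with three singular points, whose monodromy lies in $\mathcal A$ and is transitive on the blocks. If one local monodromy is a reflection, then the other two are regular. In a suitable coordinate the Lie system is then $\operatorname{ad}H'$ for a system $H'$ with fibre $V$.*

*Proof.* (1) Let $\tilde c$ be a lift as in the definition of regular, and suppose $c^k=1$. Then $\tilde c^{\,k}$ is a block scalar commuting with $\tilde c$, hence a scalar. Since $\tilde c$ is cyclic, $k\ge n$.

(2) The blocks have dimension at least 2. So a pseudo-reflection in $\mathcal N$ preserves each block and acts nontrivially on exactly one $\mathfrak g^{(j)}$. Since $c$ commutes with $c^k$, it preserves that ideal, and so $d=1$. Now $\tilde c^{\,k}$ has an eigenspace of dimension $n-1$, which gives $n-1\le k$.

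(3) Lift the three elements to $\mathcal N$ with product 1, taking a pseudo-reflection for the reflection. Since $\operatorname{Lie}\mathcal N=\mathfrak g\oplus\operatorname{Lie}\mathcal Z$, the Zariski closure of the group they generate has derived Lie algebra $\mathfrak g$. This group is transitive on the blocks, so it is irreducible, and (H1) applies. The pseudo-reflection preserves each block, so each of the other two lifts permutes the blocks transitively. ∎

**Proposition 4.3.** *Suppose also that $n\ge3$, that $\mathfrak g\not\cong\mathfrak{sl}_2$, and that $\mathfrak l$ has monodromy in $\mathcal A$. Up to $x\mapsto1/x$ and a Möbius map of the target, one of the following holds:*

* *$\pi=W$;*
* *$\pi=B\circ W$, the system $H$ is primitive, and $n\le5$;*
* *$n=3$ and $\pi\in\{B,\ Q,\ W\circ W\}$.*

*Proof.* By Lemma 4.2(2), no element is both regular and a reflection. This excludes the triples with three equal entries. In a triple with two equal entries, the remaining entry must be the reflection at $x=1$.

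In all remaining cases $a$ has order 2, so it is not regular. By Lemma 4.2(3), neither $b$ nor $c$ is a reflection. This excludes $(b,b,c)$ and $(b,c,c)$. For orders $2,3,7$ it also excludes $(b,c,c^2)$ and $(c,c,c^2)$, because there $c$ is a power of $c^2$.

Five cases remain in the first six rows.

* $(b,b,c^2)$. This gives $W$.
* $(a,c,c^2)$. The reflection is $a$. So $b$ is regular of order 3, and $n=3$. This gives $B$.
* $(b,c,c^3)$. The reflection is $c^3$. So $b$ is regular, and $n=3$. This gives $Q$.
* $(c,c,c^2)$. Lemma 4.2(2) gives $n=3$. This gives $W\circ W=16x(1-x)^2/(1+x)^4$.
* $(c,c,c^4)$. Lemma 4.2(2) gives $d=1$ and $n\le5$. This gives
$$O:=B\circ W=\frac{108\,x(1-x)^4}{(1+14x+x^2)^3}.$$

In each case the stated map has the required ramification, with $a$ located at the point $1$.

Two sporadic cases remain. In both, the same arguments give $n=3$. So $\mathfrak g=\mathfrak{sl}_3$ and $\mathcal A=\mathrm{PGL}_3$, in which every involution is a reflection.

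*Orders $2,3,8$, triple $(c,c,c^2)$.* Here $c^2$ is a reflection. The pull-back of $\mathfrak l$ by the cubic covering in the second row has local monodromies $a,c,c^2$. Since $a$ is a reflection, $c^2$ is regular by Lemma 4.2(3). This is a contradiction.

*Orders $2,3,7$, triple $(a,c,c)$.* Here $\mathfrak l=\operatorname{ad}H'$. After a twist, $H'$ has $\beta=(0,\frac13,\frac23)$ and $\alpha=(u+\frac i7,u+\frac j7,u+\frac k7)$, with $i,j,k$ distinct modulo 7. Changing $u$, we may assume $i+j+k\equiv0\pmod 7$. The condition $\det h_1=-1$ gives $3u\equiv\frac12\pmod{\mathbb Z}$. After a twist by a multiple of $\frac13$ we have $u=\frac12$.

If $\{i,j,k\}$ has the form $\{0,\pm m\}$, then $H'$ is self-dual. Otherwise $\alpha\equiv\pm(\frac1{14},\frac9{14},\frac{11}{14})$. These two sets form a Galois orbit and both interlace with $\beta$, so the monodromy is finite. Either conclusion contradicts $\mathfrak g=\mathfrak{sl}_3$. ∎

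## 5. Proofs of Theorems A and B

In both theorems, Corollary 3.4 and Proposition 3.5 provide $\pi_1,\pi_2$ and a Lie system $\mathfrak l$ with monodromy in $\mathcal A$.

### 5.1. Theorem A: necessity

Let $n\ge4$. By Proposition 4.3, each $\pi_i$ has degree $D\in\{1,2,6\}$. We claim that $\mathfrak l$ determines $D$.

* If $D=1$, two local monodromies of $\mathfrak l$ are regular.
* If $D=2$, then $a$ has order 2, $b$ is regular and $c^2$ is a reflection. By Lemma 4.2(1,2), only $b$ is regular. By Lemma 4.2(3), none of $a,b,c$ is a reflection. None has order 3: the order of $b$ is at least 4, and $c^3=1$ would make $c=(c^2)^2$ a reflection.
* If $D=6$, only $c$ is regular, so again none is a reflection. Here $b$ has order 3.

So $\deg\pi_1=\deg\pi_2$.

If the degree is 1, both $\pi_i$ send $1$ to the unique point with a reflection, and $\{0,\infty\}$ to the other two singular points. Hence $\varphi_2=\varphi_1^{\pm1}$.

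In the other cases, the properties above distinguish the three singular points individually. So in one coordinate on the target, either $\pi_1=\pi_2=W$ or $\pi_1=\pi_2=O$. The equation $W(\varphi_1)=W(\varphi_2)$ again gives $\varphi_2=\varphi_1^{\pm1}$.

Suppose that $O(\varphi_1)=O(\varphi_2)$. The function $O(s^4)$ is the quotient map for the rotation group of the octahedron with vertices $0,\infty,\pm1,\pm i$. So $\varphi_1=s^4$ and $\varphi_2=(gs)^4$ for a rotation $g$. The eight rotations $s\mapsto i^ks^{\pm1}$ give $\varphi_2=\varphi_1^{\pm1}$. The other sixteen are $s\mapsto i^k(1-i^ls)/(1+i^ls)$. Renaming $i^ls$ as $s$ gives the arguments in case 2.

It remains to find the parameters. The systems are primitive, so $\mathcal A\subset\mathrm{PGL}_n$. Lift $a,b$ to $\tilde a,\tilde b\in\mathrm{SL}_n$ with $\tilde a^2=\tilde b^3=1$. For $b$, and for $a$ when $n=5$, this is possible because the order is prime to $n$. For $n=4$, the involution $a$ is not a reflection, so it has a lift with eigenvalues $1,1,-1,-1$.

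The matrix $\tilde c=(\tilde a\tilde b)^{-1}$ is cyclic of determinant 1, and $\tilde c^{\,4}$ is scalar on a hyperplane. So $n-1$ of its eigenvalues are distinct fourth roots of one number. For some $\mu=\mathbf e(u)$, its eigenvalues are therefore
$$-i\mu,\ \mu,\ i\mu,\ \mu^{-3}\quad(n=4),\qquad\qquad \pm\mu,\ \pm i\mu,\ -\mu^{-4}\quad(n=5).$$

Pull back the local system $(\tilde a,\tilde b,\tilde c)$ by $O$. Its only nontrivial local monodromies are conjugates of $\tilde c,\tilde c^{\,4},\tilde c$ at $0,1,\infty$. Tensor it with the rank one local system with monodromies $\mu^2,\mu^{-4},\mu^2$. By (H1) the result is $H(\alpha;-\alpha)$, where
$$\alpha=(3u-\tfrac14,\ 3u,\ 3u+\tfrac14,\ -u)\quad\text{or}\quad\alpha=(3u,\ 3u+\tfrac14,\ 3u+\tfrac12,\ 3u+\tfrac34,\ \tfrac12-2u).$$
By (L2), both $H_i$ are twists of this system.

For $n=4$, put $u=(2\kappa+1)/8$ and add $(6\kappa+1)/8$ to all parameters. For $n=5$, put $u=(\kappa+1)/4$ and add $3\kappa/4$. Modulo $\mathbb Z$, the result is $\mathrm{Oct}_n(\kappa)$.

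### 5.2. Theorem A: existence

Let $n\in\{4,5\}$. Put $w=n-1-6\kappa$ and $\gamma=n-1-n\kappa$. Let $\Phi=X_1X_2(X_1^4-X_2^4)$, and to a function $v(s)$ associate $Y=X_2^w\,v(X_1/X_2)$. Consider the classical transvectant
$$(\Phi,Y)_n=\sum_{k=0}^n(-1)^k\binom nk\,\partial_1^{n-k}\partial_2^k\Phi\cdot\partial_1^k\partial_2^{n-k}Y .$$
By the chain rule, $(\Phi\circ g,Y\circ g)_n=(\det g)^n\,(\Phi,Y)_n\circ g$ for $g\in\mathrm{GL}_2$. For $g(X_1,X_2)=(X_2-X_1,X_2+X_1)$ we have $\Phi\circ g=8\Phi$. Hence the differential equation $(\Phi,Y)_n=0$ for $v$ is invariant under
$$v(s)\longmapsto(1+s)^w\,v\Big(\frac{1-s}{1+s}\Big).$$

To identify this equation, take $v=s^j$ and set $X_2=1$ after differentiating. Write $[z]_k$ and $(z)_k$ for the falling and rising factorials. Each monomial of $\Phi$ contributes only two terms, and we find
$$(X_1^5X_2,Y)_n=6(-1)^n[5]_{n-1}\,(j-w)_{n-1}\,\big(j+(6-n)\kappa\big)\,s^{j+5-n},$$
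$$(X_1X_2^5,Y)_n=6(-1)^n[5]_{n-1}\,[j]_{n-1}\,(j-\gamma)\,s^{j+1-n}.$$
With $\vartheta=s\,d/ds$, the equation is therefore
$$[\vartheta]_{n-1}(\vartheta-\gamma)\,v=s^4\,(\vartheta-w)_{n-1}\big(\vartheta+(6-n)\kappa\big)\,v .$$
Putting $x=s^4$ and $\vartheta=4\theta$ gives exactly $\mathrm{Oct}_n(\kappa)$.

Let $\kappa\notin\mathbb Q$. Then no $\alpha_i-\beta_j$ is rational, so the equation is irreducible. Exactly one $\beta_j$ is irrational, so $\beta$ is not invariant under a translation by $1/d$ with $d\ge2$. Finally $\det h_1=\mathbf e(\gamma)$ has infinite order. By (H3) the system is primitive. This completes the proof of Theorem A. ∎

**Explicit form.** For $\gamma\notin\mathbb Z$, let $\xi_n(x)$ be the solution of $\mathrm{Oct}_n(\kappa)$ equal to $(1-x)^\gamma$ times a holomorphic function with value 1 at $x=1$. Comparing the solutions with exponent $\gamma$ at $s=0$ gives
$$(1+s)^{3-6\kappa}\,\xi_4\Big(\big(\tfrac{1-s}{1+s}\big)^4\Big)=(8s)^{3-4\kappa}\,{}_4F_3\!\left[\begin{matrix}\frac\kappa2,\ \frac\kappa2+\frac14,\ \frac\kappa2+\frac12,\ \frac34-\frac\kappa2\\[2pt] \frac54-\kappa,\ \frac32-\kappa,\ \frac74-\kappa\end{matrix}\,\Big|\,s^4\right],$$
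$$(1+s)^{4-6\kappa}\,\xi_5\Big(\big(\tfrac{1-s}{1+s}\big)^4\Big)=(8s)^{4-5\kappa}\,{}_5F_4\!\left[\begin{matrix}\frac\kappa4,\ \frac{\kappa+1}4,\ \frac{\kappa+2}4,\ \frac{\kappa+3}4,\ 1-\kappa\\[2pt] \frac{5-5\kappa}4,\ \frac{6-5\kappa}4,\ \frac{7-5\kappa}4,\ \frac{8-5\kappa}4\end{matrix}\,\Big|\,s^4\right].$$
For $n=2$, the same computation gives the known quartic transformation of ${}_2F_1$ [Ot, Cor. 6.1].

### 5.3. Proof of Theorem B

If some $\pi_i$ has degree 1, then $\mathfrak l$ is hypergeometric. If some $\pi_i$ has degree at least 2, then $a$ is an involution in $\mathrm{PGL}_3$, hence a reflection, and Lemma 4.2(3) applies. In either case $\mathfrak l=\operatorname{ad}H_*$, in a coordinate that places the unique reflection at $1$. Now (L2) gives (2), and Proposition 4.3 gives the list of maps.

For $W\circ W$ and $B\circ W$, the intermediate Lie systems $W^*\mathfrak l$ and $B^*\mathfrak l$ have local monodromies $(b^2,c,c)$ and $(a,c,c^2)$. Each triple contains an involution, so these are hypergeometric too. Hence both transformations decompose as claimed. ∎

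The table also says when the three generators apply to $H_*=H(\alpha;\beta)$. All three require $\sum\beta_j-\sum\alpha_j\equiv\frac12\pmod{\mathbb Z}$. The further conditions, modulo $\mathbb Z$, are:

* for $W$, two of the $\alpha_j$ differ by $\frac12$;
* for $B$, $\alpha\equiv(u,u+\frac13,u+\frac23)$;
* for $Q$, the condition for $B$ holds and two of the $\beta_j$ differ by $\frac13$.

## 6. Proof of Theorem C

Every nontrivial element of $\mathrm{PGL}_2$ is a reflection. So if either $\operatorname{ad}H_i$ has finite type, case 1 follows from Proposition 3.5, Lemma 4.1, Lemma 4.2(3) and (L2). Assume that neither has finite type, and let $H$ be either system.

When (3) holds in order 2, the subbundle $\mathcal F_\ell$ is the line $\operatorname{Hom}(\mathcal V^\vee/\mathcal L,\mathcal L)$ from Lemma 3.1. Its period map is the Schwarz map $\tau=y_1/y_2$ of the scalar equation (1), with values in the conic $\mathbb P^1\subset\mathbb P(\mathfrak{sl}_2)$. Passing to the dual is harmless, since $H$ and $H^\vee$ are projectively isomorphic.

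**Step 1: the exponent differences are rational.** This assertion is invariant under conjugation. By the proof of Lemma 3.2, we may therefore assume (3) for some $\ell$.

Suppose that an exponent difference $\delta$ is irrational. Choose a $\mathbb Q$-linear $\ell_1:\mathbb C\to\mathbb Q$ with $\ell_1(1)=0$ and $\ell_1(\delta)\ne0$, taking integer values on the parameters. The parameters $\alpha_j-\ell_1(\alpha_j)$ and $\beta_j-\ell_1(\beta_j)$ define the same system. They satisfy (3) for the weight $\ell+\ell_1$.

Their Schwarz map $\tau'$ has exponent difference $\delta-\ell_1(\delta)\ne\pm\delta$, so $\tau'\ne\tau$. Thus the period map $(\tau,\tau')$ of the pair $\mathcal F_\ell,\mathcal F_{\ell+\ell_1}$ meets the open orbit of $\mathrm{PGL}_2$ in $\mathbb P^1\times\mathbb P^1$. There $\mathfrak{sl}_2$ is not tangent to any curve. This contradicts Proposition 3.3.

After twisting, both systems now have rational parameters. By (H2), we may conjugate both so that $H_1$ does not interlace. Its projective monodromy is then unbounded. Hence so is that of $H_2$, and $H_2$ does not interlace either.

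**Step 2: the monodromy is arithmetic.** Choose parameters for $H$ satisfying (3). The six local exponents sum to 1. So (3) says that the absolute values of the three exponent differences have sum less than 1. By Schwarz's theory, $\tau$ maps a half-plane onto a hyperbolic triangle. After normalization, $\tau$ takes values in the upper half-plane $\mathbb H$ and is equivariant for the projective monodromy group $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$.

Suppose that a conjugate $H^\sigma$ does not interlace and that $\operatorname{ad}H^\sigma\not\cong\operatorname{ad}H$. By Goursat's lemma and (L1), $\operatorname{ad}H\oplus\operatorname{ad}H^\sigma$ is a Lie system. Each of the infinitely many $\psi$ preserving $\operatorname{ad}H$ also preserves $\operatorname{ad}H^\sigma$, and it preserves the destabilizing lines of both. Both coordinates of the resulting period map are nonconstant, so neither factor $\mathfrak{sl}_2$ is tangent to it. This contradicts Proposition 3.3.

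Let $k\subset\mathbb R$ be the adjoint trace field of $\Gamma$. It lies in a cyclotomic field, so it is totally real. We have shown that $H^\sigma$ is unitary whenever $\sigma$ is nontrivial on $k$. All traces are algebraic integers, by (H1).

The finite-index subgroup of $\Gamma$ generated by squares therefore lies in the norm-one group of an order in a quaternion algebra over $k$ that is split at exactly one real place [MR, §§3.2–3.3, 8.3]. That norm-one group is an arithmetic Fuchsian group, so $\Gamma$ is discrete. The translates of the doubled triangle cover $\mathbb H$, so $\Gamma$ has finite covolume. Hence $\Gamma$ is arithmetic.

**Step 3: conclusion.** The Schwarz map induces a nonconstant holomorphic map $\pi$ from $\mathbb P^1$ to the compactification of $\Gamma\backslash\mathbb H$, which therefore has genus 0. The Lie system $\operatorname{ad}H$ is the pull-back by $\pi$ of the uniformizing one. By Lemma 4.1, $\Gamma$ is a triangle group, and $\pi$ is a Möbius map or appears in the table.

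The transformation preserves the destabilizing lines. So $\tau_2(\varphi_2)=g\,\tau_1(\varphi_1)$, where $g\in\mathrm{PGL}_2(\mathbb C)$ conjugates a finite-index subgroup of $\Gamma_1$ onto one of $\Gamma_2$. Then $g$ preserves the limit set $\mathbb P^1(\mathbb R)$ and sends a point of $\mathbb H$ into $\mathbb H$. Thus $g\in\mathrm{PSL}_2(\mathbb R)$, and case 2 holds. ∎

## 7. Proof of Theorem D

Let $E$ be the solution space of the full equation of $F$, and let $E_F$ be the monodromy submodule generated by $F$. Since $h_1-1$ has rank at most one, $h_1$ is nontrivial on at most one composition factor of $E$. The other factors have rank one, with $h_\infty=h_0^{-1}$. Comparing eigenvalues and using (H1), the exceptional factor exists and is $H$.

We claim that $H$ occurs in $E_F$. Otherwise $h_1$ is nontrivial on $E/E_F$, hence trivial on $E_F$. Then $F$ is single-valued, so it is rational with poles only at $1$ and $\infty$. Its $k$-th Taylor coefficient is eventually a polynomial $P(k)$, which is nonzero because $F$ does not terminate. Thus
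$$\prod_j\frac{k+\alpha_j}{k+\beta_j}=\frac{P(k+1)}{P(k)} .$$
This forces all the parameters to cancel modulo $\mathbb Z$, a contradiction.

Let $G^0$ be the identity component of the Zariski closure of the monodromy of $E$, and let $E'$ be the $G^0$-module generated by $F$. Since $E_F$ is a sum of translates of $E'$, some block of $H$ is a composition factor of $E'$. The element $h_0$ fixes $F$, normalizes $G^0$ and permutes the blocks transitively. So every block occurs in $E'$.

It follows that, on a sufficiently large finite cover, $\varphi^*H$ is the sum of the composition factors of rank at least 2 of the local system generated by the germ $F(\varphi)$.

By hypothesis, this local system is the tensor product of the one generated by $\tilde F(\psi)$ with the rank one local system generated by $\rho$. So $\tilde F$ does not terminate and $\tilde H$ is non-elementary. The same description then applies to $\tilde F$, and it gives $(H,\varphi)\sim(\tilde H,\psi)$.

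If $n\ge4$, apply Theorem A. As $\varphi\to0$, inversion would give $\psi\to\infty$, and the octahedral case would give $\psi\to1$. Since $\psi\to0$, we have $\psi=\varphi$. ∎

## 8. Proof of Theorem E

The isomorphisms $\mathfrak{sp}_4\cong\mathfrak{so}_5$ and $\mathfrak{sl}_4\cong\mathfrak{so}_6$, and triality, could a priori relate different hypergeometric systems, as $\mathfrak{sl}_2\cong\mathfrak{so}_3$ does in Clausen's formula. We first show that they never do.

**Proposition 8.1.** *Let $H_1,H_2$ be simple, with $\varphi_1^*\operatorname{ad}H_1\cong\varphi_2^*\operatorname{ad}H_2$. Then $(H_1,\varphi_1)\sim(H_2,\varphi_2)$ or $(H_1,\varphi_1)\sim(H_2^\vee,\varphi_2)$.*

*Proof.* The fibres $V_1,V_2$ are modules over one simple Lie algebra $\mathfrak g$. If $V_1\cong V_2$ or $V_1\cong V_2^\vee$, use (L2).

Otherwise, after exchanging the indices if necessary, $V_2$ is the standard module of $\mathfrak{so}_m$ with $m\in\{5,6,8\}$, and $V_1$ is a spin or half-spin module. Take $\pi_1,\pi_2,\mathfrak l$ from Proposition 3.5. The local monodromy of $\operatorname{ad}H_2$ at $1$ is an orthogonal reflection. It has order 2, and for even $m$ it is an outer automorphism.

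For $m=5,6$ we have $\dim V_1=4$ and $V_2\subset\Lambda^2V_1$. A pseudo-reflection of $V_1$ normalizing $\mathfrak g$ has an eigenspace of dimension at least 3 on $V_2$. The square of a cyclic matrix has no such eigenspace. Let $z$ be the local monodromy of $\mathfrak l$ at $\pi_1(1)$. We conclude:
$$\text{if }\deg\pi_1\le2,\text{ then }z\text{ is not regular on }V_2. \tag{4}$$

*Case $m=5$.* Here $\operatorname{Aut}\mathfrak g=\mathcal A(V_1)=\mathcal A(V_2)$, so Proposition 4.3 applies to both maps. A power of $z$ is a symplectic transvection, so $z$ has infinite order.

If $\deg\pi_2=6$, the local monodromies of $\mathfrak l$ would have orders $2,3,8$. So $\deg\pi_2\le2$. Then each local monodromy of $\mathfrak l$ is either regular on $V_2$, or of order 2 or 4. In particular $z$ is regular on $V_2$. Also none has order 3, so $\deg\pi_1\le2$. This contradicts (4).

*Case $m=6$.* Here $\operatorname{Aut}\mathfrak g=\mathcal A(V_2)$, and an outer element of this group is not a square. By Proposition 4.3, $\deg\pi_2=1$. So $\mathfrak l$ has one local monodromy of order 2, and two that are regular on $V_2$ and of order at least 6.

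By Lemma 4.1, $\deg\pi_1\le2$. The degree is not 1, because $\operatorname{ad}H_1$ has inner monodromy. By the first row of the table, $z$ is one of the two regular elements. This contradicts (4).

*Case $m=8$.* The monodromy of $\mathfrak l$ permutes the three 8-dimensional irreducible modules. The reflections of $H_1$ and $H_2$ give transpositions fixing $V_1$ and $V_2$ respectively, so the permutation group is $S_3$.

The map $\pi_2$ factors through the triple cover defined by the stabilizer of $V_2$. On that cover the monodromy lies in $\mathcal A(V_2)$, in which an orthogonal reflection is not a square. By Proposition 4.3, the map to that cover has degree 1. Hence $\deg\pi_2=3$.

The row with orders $3,3,*$ cannot give $S_3$, so we are in the row $(a,c,c^2)$. The involution $a$ must be the orthogonal reflection, so $a-1$ has rank 7 on $\mathfrak g$. The subspace $\sum_{j=0}^2b^j(a-1)\mathfrak g$ is nonzero and invariant under $a$ and $b$. Its dimension is at most $21<28$, which contradicts the irreducibility of $\mathfrak g$. ∎

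*Proof of Theorem E.* We use the Goursat–Kolchin–Ribet argument, as in [Kz, §1.8] and [FLQ]. For equations with regular singularities, the differential Galois group is the Zariski closure of the monodromy.

Let $L_0=\varphi^*H$ with $H$ simple, and let $L_1,\dots,L_k$ be pull-backs of any equations (1). Pass to a cover on which the Galois group of $\bigoplus_{j\ge0}L_j$ is connected. Let $\mathfrak h$ be its Lie algebra and $q:\mathfrak h\to\mathfrak g$ the surjection given by $\operatorname{ad}H$. Let $\mathfrak k_j$ be the kernel of the action of $\mathfrak h$ on $L_j$. Each $q(\mathfrak k_j)$ is an ideal, so it is $0$ or $\mathfrak g$. There are two possibilities.

(i) We have $q(\mathfrak k_j)=\mathfrak g$ for all $j\ge1$. Then $[\mathfrak k_1,[\mathfrak k_2,\dots]]\subset\bigcap_{j\ge1}\mathfrak k_j$ also maps onto $\mathfrak g$. So $\mathfrak h$ contains a copy of $\mathfrak g$ acting on $L_0$ alone. The corresponding subgroup moves each nonzero solution of $L_0$ in an infinite orbit. Such a solution is therefore transcendental over the Picard–Vessiot field of $L_1,\dots,L_k$.

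(ii) Some $q(\mathfrak k_j)$ is $0$. Then $\varphi^*\operatorname{ad}H$ is, equivariantly, a simple quotient of the monodromy Lie algebra of $L_j$.

In part 1, take each $\varphi_i^*H_i$ in turn as $L_0$ and the others as the $L_j$. Proposition 8.1 excludes (ii), and (i) gives both conclusions. The last assertion of part 1 follows from Theorem A, as at the end of §7.

In part 2, a relation would involve finitely many $L_j$, all of order less than $n$. A simple quotient as in (ii) comes from the reduced system of $L_j$, since the other composition factors have rank one. Because $\mathfrak g\not\cong\mathfrak{sl}_2$, §2 shows that this quotient is $\psi^*\operatorname{ad}H'$, for an algebraic function $\psi$ and a simple system $H'$ of order less than $n$. This contradicts Proposition 8.1, so (i) holds. ∎
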